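# Minimax rates for intrinsic Riemannian functional linear regression, and a phase transition in negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Yao (2019) introduced linear regression on a manifold-valued curve. With eigenvalue decay exponent $\alpha$ and slope smoothness $s$, they proved the rate $n^{-(2s-1)/(2s+4\alpha+2)}$ for their principal component estimator and left the minimax rate open. We show that it is $n^{-(2s-1)/(2s+\alpha)}$ throughout their range $s>(\alpha+1)/2$. The rate can be attained adaptively, without eigenvalue gaps or regularity of sample paths. On compact manifolds and Euclidean spaces it persists for all $s>1/2$. On hyperbolic spaces and positive definite matrices it does not: the minimax rate in geodesic loss gains a factor $\exp(\Theta(\sqrt{\log n}))$ at $s=(\alpha+1)/2$, and below this threshold it is an explicit power of $1/\log n$.

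## 1. The model and previous results

Let $\mathcal M$ be a connected complete Riemannian manifold with distance $d$. For each pair $p,x$, fix in a Borel way a minimizing geodesic from $p$ to $x$, parametrized by $[0,1]$. Write $\operatorname{Log}_p x$ for its initial velocity.

Let $X(t)$, $t\in[0,1]$, be a jointly measurable process in $\mathcal M$. Its mean $\mu(t)$ is the unique minimizer of $F(p,t)=\mathbb E\,d^2(p,X(t))$. Let $\mathcal H$ be the Hilbert space of square integrable vector fields along $\mu$, and put $V=\operatorname{Log}_\mu X$. The model of Lin and Yao [10] is
$$Y=a+\langle V,b\rangle+\varepsilon,\qquad b=\operatorname{Log}_\mu\beta,\qquad \mathbb E[\varepsilon\mid X]=0,\quad \mathbb E[\varepsilon^2\mid X]\le\sigma^2 ,$$
where $\sigma>0$. Write $\mathcal C=\mathbb E\,V\otimes V=\sum_k\lambda_k\phi_k\otimes\phi_k$, with $\lambda_1\ge\lambda_2\ge\cdots>0$, and assume $b=\sum_kb_k\phi_k$.

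Given $n$ independent copies $(X_i,Y_i)$, let $\hat\mu(t)$ be a measurably chosen minimizer of $F_n(p,t)=n^{-1}\sum_id^2(p,X_i(t))$. Put
$$\hat V_i=\operatorname{Log}_{\hat\mu}X_i,\qquad \hat{\mathcal C}=\frac1n\sum_i\hat V_i\otimes\hat V_i,\qquad \hat\chi=\frac1n\sum_i(Y_i-\bar Y)\hat V_i,$$
and let $(\hat\lambda_k,\hat\phi_k)$ be the eigenpairs of $\hat{\mathcal C}$. The principal component and Tikhonov estimators are
$$\hat b_K=\sum_{k\le K,\ \hat\lambda_k>0}\hat\lambda_k^{-1}\langle\hat\chi,\hat\phi_k\rangle\hat\phi_k,\qquad \tilde b_\rho=(\hat{\mathcal C}+\rho)^{-1}\hat\chi .$$
A field $\check b$ along $\hat\mu$ gives the curve $\check\beta=\operatorname{Exp}_{\hat\mu}\check b$, whose *geodesic loss* is
$$L(\check\beta)=\int_0^1d^2(\check\beta(t),\beta(t))\,dt .$$

**Best previous results.** Suppose $|b_k|\lesssim k^{-s}$ (our $s$ is the $\varrho$ of [10]). Lin and Yao assume Lipschitz paths that stay away from the cut locus, and compact support when the curvature can be negative. They state two bounds for $L$.

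- Their Theorem 8 gives $O_P(n^{-(2s-1)/(2s+4\alpha+2)})$ for the principal component estimator, if $\lambda_k-\lambda_{k+1}\gtrsim k^{-\alpha-1}$ and $s>(\alpha+1)/2$.
- Their Theorem 9 gives $O_P(n^{-(2s-\alpha)/(2s+\alpha)})$ for the Tikhonov estimator, if $\lambda_k\gtrsim k^{-\alpha}$ and $s>\alpha-1/2$.

They identify the nonlinearity of $\hat\mu$ as the obstacle to optimal rates and leave the minimax question open. Later work treats sparse observations [11], additive regression on finitely many scores [7], and minimax estimation of the mean, covariance and principal components [3]. I know of no improvement of the two slope rates.

For real-valued curves, Hall and Horowitz [5] obtained the minimax rate $n^{-(2s-1)/(2s+\alpha)}$. Their principal component theorem assumes the gap condition, $s>\alpha/2+1$, and $\mathbb E\langle V,\phi_k\rangle^4\lesssim\lambda_k^2$. In linear spaces there are also gap-free results [1] and adaptive results [4].

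## 2. New results

Fix $\alpha>1$, $s>1/2$, $A\ge1$, and $q\ge4$ with $q>2+\alpha/s$. The value $q=4$ is allowed whenever $s>\alpha/2$. Consider the growth condition
$$F(p,t)-F(\mu(t),t)\ge A^{-1}d^2(p,\mu(t))\quad\text{for all }p,t. \tag{Q}$$
We work in any one of the following settings. Each condition is required for every $t$.

- **(G1)** Condition (Q) holds. Almost surely, $X(t)$ lies in a fixed compact set $\mathcal K$ and has distance at least $1/A$ from the cut locus of $\mu(t)$.
- **(G2)** $\mathcal M$ is a unit sphere of dimension at least 2, (Q) holds, and $\mathbb P\{d(X(t),-\mu(t))\le r\}\le Ar^2$ for all $r>0$.
- **(G3)** $\mathcal M$ is simply connected with sectional curvature in $[-\kappa^2,0]$, and $\mathbb E|V(t)|^q\le A$.

Setting (G1) contains the compactly supported setting of [10], with constants uniform over the class. (Their proof of Theorem 8 invokes compact support to obtain fourth moments.) Indeed, their condition A.2′ is the separation from the cut locus. Their B.6 gives (Q) near $\mu(t)$ by Taylor's formula, their B.5 gives it at intermediate distances, and it is automatic far from $\mathcal K$. Setting (G2) allows full support on the sphere, and (G3) allows unbounded support.

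We always assume $|b_k|\le Ak^{-s}$, for some choice of eigenbasis if there are ties. Define three classes of laws of $(X,Y)$ by
$$\mathcal P:\ A^{-1}k^{-\alpha}\le\lambda_k\le Ak^{-\alpha},\qquad
\mathcal P_{\rm gap}:\ \lambda_k-\lambda_{k+1}\ge A^{-1}k^{-\alpha-1},\qquad
\mathcal P_{\rm low}:\ \lambda_k\ge A^{-1}k^{-\alpha}.$$
The last two are the eigenvalue conditions of Theorems 8 and 9 of [10]. In all three classes $\lambda_k\gtrsim k^{-\alpha}$. Put
$$r_n=n^{-\frac{2s-1}{2s+\alpha}},\qquad \bar r_n=n^{-\frac{2s-1}{2s+2\alpha-1}},\qquad \gamma=\frac{\alpha+1}2-s .$$
All constants and all $O_P$ and $o_P$ statements are uniform over the class in question. "W.h.p." means with probability tending to one uniformly. Let $\Gamma$ denote pointwise parallel transport from $\hat\mu(t)$ to $\mu(t)$ along the chosen geodesic.

For adaptation we use a rule of Lepski's type [9]. Let $\mathcal D$ be the set of powers of two $K$ with $\hat\lambda_K>0$, and put $v_K=K/(n\hat\lambda_K)$. Let $\hat K$ be the least $K\in\mathcal D$ such that
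$$\|\hat b_{K'}-\hat b_K\|^2\le16\sigma^2v_{K'}\quad\text{for all }K'\in\mathcal D\text{ with }K'>K .$$
Set $\hat K=1$ if $\mathcal D$ is empty. The rule uses the variance bound $\sigma^2$, but not $\alpha$, $s$ or $A$.

**Theorem 1 (tangent loss).** We have $\|\Gamma\check b-b\|^2=O_P(a_n)$ in each of the following cases.

- (a) $\check b=\hat b_K$ with $K\asymp n^{1/(2s+\alpha)}$, and $a_n=r_n$. This holds on $\mathcal P$, and also on $\mathcal P_{\rm gap}$ if $s>\alpha/2$.
- (b) $\check b=\hat b_{\hat K}$ and $a_n=r_n$, on the part of $\mathcal P$ where $\mathbb E[\varepsilon^4\mid X]\le A$.
- (c) $\check b=\tilde b_\rho$ with $\rho\asymp n^{-\alpha/(2s+\alpha)}$, and $a_n=r_n$, on $\mathcal P$, if $s<\alpha+1/2$.
- (d) $\check b=\tilde b_\rho$ with $\rho\asymp n^{-\alpha/(2s+2\alpha-1)}$, and $a_n=\bar r_n$, on $\mathcal P_{\rm low}$, if $s<\alpha+1/2$.

**Theorem 2 (geodesic loss).** In each case of Theorem 1, let $\check\beta=\operatorname{Exp}_{\hat\mu}\check b$.

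- (i) If $\gamma<0$, or if $\mathcal M$ is compact or Euclidean, then $L(\check\beta)=O_P(a_n)$.
- (ii) Under (G3) with $\gamma=0$, $L(\check\beta)=O_P(a_ne^{c\sqrt{\log n}})$ for some constant $c$.
- (iii) Under (G3) with $\gamma>0$, $L(\check\beta)=O_P\big((\log n)^{-(2s-1)/\gamma}\big)$.

Call $a_n$ a *lower rate* on a class if, for some $c>0$,
$$\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup_{\mathbb P}\ \mathbb P\{L(\check\beta)\ge ca_n\}\ge1/4,$$
where the infimum is over all estimators.

Say that **(N)** holds if we are in setting (G3) and $\mathcal M$ contains a complete connected totally geodesic submanifold of dimension at least 2 with curvature at most $-\kappa_0^2<0$. Hyperbolic spaces satisfy (N). So do positive definite matrices of size at least 2 with the affine-invariant metric: the matrices $\operatorname{diag}(B,I)$, with $B$ of size 2 and determinant 1, form a totally geodesic hyperbolic plane.

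**Theorem 3 (lower bounds).** Let $A$ be sufficiently large, and in (G1) let $\mathcal K$ have nonempty interior. The following hold already for Gaussian errors, a known constant mean, and bounded continuous paths.

- (i) In each setting, $r_n$ is a lower rate on $\mathcal P\cap\mathcal P_{\rm gap}$, and $\bar r_n$ is a lower rate on $\mathcal P_{\rm low}$. The same is true for the tangent loss.
- (ii) Under (N) with $\gamma=0$, $r_ne^{c'\sqrt{\log n}}$ is a lower rate on $\mathcal P\cap\mathcal P_{\rm gap}$ for some $c'>0$.
- (iii) Under (N) with $\gamma>0$, $(\log n)^{-(2s-1)/\gamma}$ is a lower rate on $\mathcal P\cap\mathcal P_{\rm gap}$.

The minimax rate in geodesic loss on $\mathcal P$ is therefore as follows, and $\operatorname{Exp}_{\hat\mu}\hat b_K$ attains every entry.

| | $s>\frac{\alpha+1}2$ | $s=\frac{\alpha+1}2$ | $\frac12<s<\frac{\alpha+1}2$ |
|---|---|---|---|
| compact or Euclidean | $r_n$ | $r_n$ | $r_n$ |
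| condition (N) | $r_n$ | $r_ne^{\Theta(\sqrt{\log n})}$ | $(\log n)^{-\frac{2(2s-1)}{\alpha+1-2s}}$ |

For $\alpha=4$ and $s=3$, the rate $n^{-5/24}$ of [10] improves to $n^{-1/2}$. For $\alpha=2$ and $s=1$, the minimax rate is $n^{-1/4}$ in the Euclidean plane and $(\log n)^{-2}$ in the hyperbolic plane. The rate $\bar r_n$ is always faster than the rate in Theorem 9 of [10], because $\alpha>1$.

**Remarks on scope.**

1. For $\alpha>3$, the laws that give the lower rate $r_n$ also satisfy the Lipschitz condition of [10]. The lower bounds (ii) and (iii) concern our classes, which impose no Lipschitz bound on paths.
2. The constants $c,c'$ in the critical case are not matched.
3. An upper restriction on $s$ in (c) and (d) is necessary, by the usual saturation of Tikhonov regularization. If $\mathcal M=\mathbb R$ and $\varepsilon=0$, then $\|\tilde b_\rho-b\|\ge\rho\|b\|/(\|\hat{\mathcal C}\|+\rho)$, and $\rho^2\gg a_n$ when $s>\alpha+1/2$. The same example shows that Theorem 9 of [10] needs the restriction $s\le3\alpha/2$.

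**Method.** Lin and Yao bound the errors in $\hat\chi$, $\hat\lambda_k$ and $\hat\phi_k$ separately, and then divide by $\lambda_k$. We treat $\hat\mu$ as a perturbation of the design operator, so its error is divided only by $\sqrt{\lambda_K}$. We borrow two devices from the linear theory: conditioning on the design (see [6]), and comparing regularized empirical and population covariances (see [1]). The phase transition comes from narrow peaks of $b$, where the exponential map amplifies small errors of direction. The standard geometric facts we use can be found in [2, 8].

## 3. The cost of estimating the mean

Put
$$\delta(t)=d(\hat\mu(t),\mu(t)),\qquad W_i=\Gamma\hat V_i,\qquad D^2=\frac1n\sum_i\|W_i-V_i\|^2 .$$

**Lemma 4.** In each setting,
$$\sum_iW_i=0,\qquad \sup_t\mathbb E|V(t)|^q\lesssim1,\qquad \sup_t\mathbb E\,\delta(t)^2\lesssim \frac1n,\qquad \mathbb ED^2\lesssim\frac{\log^2n}{n}.$$

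*Proof.* Fix $t$ and suppress it. The first variation formula gives, also when $x$ is a cut point,
$$d^2(\operatorname{Exp}_p(\theta u),x)\le d^2(p,x)-2\theta\langle\operatorname{Log}_px,u\rangle+o(\theta)\qquad(\theta\downarrow0).$$
Minimality of $\hat\mu$ therefore gives $\langle\sum_i\hat V_i,u\rangle\le0$ for every $u$. Hence $\sum_iW_i=0$.

Off the cut locus of $x$, the covariant derivative of $p\mapsto\operatorname{Log}_px$ is $-H_x$, where $H_x=\operatorname{Hess}\frac12d^2(\cdot,x)$. So if the geodesic between $\mu$ and $\hat\mu$ avoids the cut locus of $X_i$, then
$$|W_i-V_i|\le\delta\,\sup\|H_{X_i}\|, \tag{1}$$
with the supremum taken along that geodesic.

*Setting (G3).* There is no cut locus, and Hessian comparison gives $I\preceq H_x\preceq(1+\kappa\,d(\cdot,x))I$. Differentiating $F$ at $\mu$ gives $\mathbb EV=0$. Strong convexity of $F_n/2$ gives $\delta\le|n^{-1}\sum_iV_i|$, so $\mathbb E\delta^4\lesssim n^{-2}$. By (1),
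$$|W_i-V_i|\le(1+\kappa|V_i|+\kappa\delta)\,\delta .$$
Cauchy–Schwarz now gives $\mathbb E|W_i-V_i|^2\lesssim1/n$.

*The mean in (G1) and (G2).* In (G2) put $\mathcal K=\mathcal M$. Both $\mu$ and $\hat\mu$ lie in the compact set $\mathcal K'=\{p:d(p,\mathcal K)\le\operatorname{diam}\mathcal K\}$. In particular $V_i$ and $W_i$ are bounded.

By Hoeffding's inequality, the process $G_n=\sqrt n(F_n-F)$ satisfies $\|G_n(p)-G_n(p')\|_{\psi_2}\lesssim d(p,p')$ on $\mathcal K'$. The set $B_r=\mathcal K'\cap\bar B(\mu,r)$ has covering numbers $N(\eta)\lesssim(r/\eta)^{\dim\mathcal M}$ for $\eta\le r$. Dudley's bound [14, Corollary 2.2.5] gives
$$\Big\|\sup_{p\in B_r}|G_n(p)-G_n(\mu)|\Big\|_{\psi_2}\lesssim\int_0^{2r}\sqrt{\log(1+N(\eta))}\,d\eta\lesssim r .$$
If $r<\delta\le2r$, then (Q) and $F_n(\hat\mu)\le F_n(\mu)$ imply $G_n(\mu)-G_n(\hat\mu)\ge\sqrt n\,r^2/A$. So this event has probability at most $2e^{-cnr^2}$. Summing over $r,2r,4r,\dots$ gives
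$$\mathbb P(\delta>r)\lesssim e^{-cnr^2}, \tag{2}$$
the case $nr^2\le1$ being trivial. Hence $\mathbb E\delta^2\lesssim1/n$.

*The logarithms in (G1).* The cut time is continuous on the unit tangent bundle. Thus, if $p_j\to p$, every point of $\operatorname{Cut}(p)$ is a limit of points of $\operatorname{Cut}(p_j)$. It follows that the closure of
$$\{(p,x)\in\mathcal K'\times\mathcal K:\ d(x,\operatorname{Cut}(p))\ge1/A\}$$
is a compact subset of the open set $\{(p,x):x\notin\operatorname{Cut}(p)\}$, on which $d^2$ is smooth. So (1) gives $|W_i-V_i|\lesssim\delta$ when $\delta$ is below a fixed constant. For larger $\delta$ the same bound follows from boundedness.

*The logarithms in (G2).* At distance $\theta$ from $x$, the eigenvalues of $H_x$ are $1$ and $\theta\cot\theta$. Put $\eta_i=d(X_i,-\mu)$. Using (1) when $\delta\le\eta_i/2$, and boundedness otherwise, we get $|W_i-V_i|\lesssim\min(1,\delta/\eta_i)$.

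By (2), for a large constant $c$, we have $\delta^2\le x_n:=c\log n/n$ outside an event of probability $O(1/n)$. Moreover,
$$\mathbb E\min(1,x_n/\eta_i^2)\le\int_0^1\min(1,Ax_n/u)\,du\lesssim\frac{\log^2n}n .$$

In every setting, integrating over $t$ completes the proof. ∎

## 4. Proof of Theorem 1

Since $\Gamma$ is unitary, the transported estimators are those computed in $\mathcal H$ from the $W_i$. In this section we use the same symbols for the transported objects.

Define $S,T:\mathcal H\to\mathbb R^n$ by
$$Sf=n^{-1/2}(\langle V_i,f\rangle)_i,\qquad Tf=n^{-1/2}(\langle W_i,f\rangle)_i .$$
Both depend only on $\mathbf X=(X_1,\dots,X_n)$. We have $\|T-S\|_{HS}=D$ and $\hat{\mathcal C}=T^*T$. Write $\boldsymbol\varepsilon=(\varepsilon_i)_i$. Because $\sum_iW_i=0$,
$$\hat\chi=\hat{\mathcal C}b+T^*z,\qquad z=(S-T)b+n^{-1/2}\boldsymbol\varepsilon . \tag{3}$$

Let $P_m$ be the projection onto $\phi_1,\dots,\phi_m$, so that $\|b-P_mb\|^2\lesssim m^{1-2s}$. Put $\Delta=\hat{\mathcal C}-\mathcal C$ and $\tau=n^{2/q-1}\log^4n$. The condition $q>2+\alpha/s$ ensures that
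$$\tau=o(n^{-\alpha/(2s+\alpha)}). \tag{4}$$

**Lemma 5.** In each class, $\|\Delta\|_{HS}=O_P(n^{-1/2}\log n)$. On $\mathcal P$, w.h.p.,
$$\tfrac1{12}(\mathcal C+\tau)\preceq\hat{\mathcal C}+\tau\preceq12(\mathcal C+\tau). \tag{5}$$

*Proof.* By Lemma 4 and Jensen's inequality, $\mathbb E\|V\|^q\lesssim1$. The first claim follows from
$$\|T^*T-S^*S\|_{HS}\le D(2\|S\|+D),\qquad \mathbb E\|S^*S-\mathcal C\|_{HS}^2\le\mathbb E\|V\|^4/n .$$

For (5), let $N=\lceil n^{1/(\alpha-1)}\rceil$ and $M=n^{1/q}\log n$. Put
$$U_i=P_NV_i\,\mathbf 1\{\|V_i\|\le M\},\qquad\Sigma=\mathbb E\,U_1\otimes U_1,\qquad\Sigma_n=\frac1n\sum_iU_i\otimes U_i .$$
We make three comparisons in the order $\preceq$.

First, $\|\mathcal C-\Sigma\|\le\lambda_{N+1}+M^{2-q}\,\mathbb E\|V\|^q\le\tau$ for large $n$. So $\mathcal C+\tau$ and $\Sigma+\tau$ agree within a factor 2.

Second, we use the matrix Chernoff inequality [12, Theorem 1.1]. If independent positive semidefinite $N\times N$ matrices $Z_i$ satisfy $\|Z_i\|\le R$ and $\sum_i\mathbb EZ_i=I$, then $\frac12I\preceq\sum_iZ_i\preceq2I$ with probability at least $1-2Ne^{-1/(8R)}$. Apply this on the range of $P_N$ with
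$$Z_i=n^{-1}(\Sigma+\tau)^{-1/2}(U_i\otimes U_i+\tau)(\Sigma+\tau)^{-1/2},\qquad R=\frac{1+M^2/\tau}n\le\frac2{\log^2n}.$$
Since $N$ is polynomial in $n$, w.h.p. $\Sigma+\tau$ and $\Sigma_n+\tau$ agree within a factor 2. On the orthogonal complement both equal $\tau$.

Third, w.h.p. no $V_i$ is truncated, because $nM^{-q}\to0$. Then $\Sigma_n=(SP_N)^*SP_N$. Also $\mathbb E\|S-SP_N\|_{HS}^2=\sum_{k>N}\lambda_k\lesssim1/n$, so by Lemma 4 we have $\|T-SP_N\|^2\le\tau$ w.h.p. On this event $\|Tf\|^2\le2\|SP_Nf\|^2+2\tau\|f\|^2$, and the same holds with $T$ and $SP_N$ exchanged. So $\Sigma_n+\tau$ and $\hat{\mathcal C}+\tau$ agree within a factor 3. ∎

Let $\hat Q_K$ be the projection onto the orthogonal complement of $\hat\phi_1,\dots,\hat\phi_K$.

**Lemma 6.** In the situation of Theorem 1(a), w.h.p.,
$$\hat\lambda_K\gtrsim K^{-\alpha},\qquad\|\hat Q_Kb\|^2\lesssim K^{1-2s}.$$
On $\mathcal P$, also $\hat\lambda_K\lesssim K^{-\alpha}$ w.h.p. The implied constants do not depend on those in $K\asymp n^{1/(2s+\alpha)}$.

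*Proof.* On $\mathcal P$, (4), (5) and the min–max principle give $\hat\lambda_K\asymp K^{-\alpha}$ w.h.p.

*Case $s\le\alpha/2$.* Here the class is $\mathcal P$. For $f=\hat Q_Kb$, (5) gives
$$\langle\mathcal Cf,f\rangle\le12(\hat\lambda_K+\tau)\|f\|^2\lesssim K^{-\alpha}\|f\|^2 .$$
By Cauchy–Schwarz,
$$\|f\|^2=\langle f,b\rangle\le\langle\mathcal Cf,f\rangle^{1/2}\Big(\sum_{k\le K}b_k^2/\lambda_k\Big)^{1/2}+\|f\|\,\|b-P_Kb\| .$$
The sum is $O(K^{\alpha+1-2s})$, and the claim follows.

*Case $s>\alpha/2$.* In either class there are an integer $\nu\ge2$ and $c>0$ such that $\lambda_j-\lambda_{\nu j}\ge cj^{-\alpha}$ for all $j$. On $\mathcal P_{\rm gap}$ take $\nu=2$ and sum the gaps. On $\mathcal P$ take $\nu^\alpha\ge2A^2$.

By Lemma 5, $\|\Delta\|_{HS}=o_P(K^{-\alpha})$. Weyl's inequality then gives, w.h.p., $\hat\lambda_K\gtrsim K^{-\alpha}$ and
$$\lambda_j-\hat\lambda_{K+1}\ge\tfrac c2j^{-\alpha}\qquad\text{for all }j\le m:=\lfloor K/\nu\rfloor .$$
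The identity $(\lambda_j-\hat{\mathcal C})\hat Q_K\phi_j=-\hat Q_K\Delta\phi_j$ now yields $\|\hat Q_K\phi_j\|\lesssim j^\alpha\|\Delta\phi_j\|$ for $j\le m$. By Cauchy–Schwarz,
$$\|\hat Q_KP_mb\|^2\lesssim\|\Delta\|_{HS}^2\sum_{j\le K}j^{2\alpha-2s}.$$
Since $2\alpha-2s<\alpha$, the sum is $O(K^{\alpha+1-\eta})$ for some $\eta>0$. The right side is therefore $o_P(K^{\alpha+1}/n)=o_P(K^{1-2s})$. Finally, $\|b-P_mb\|^2\lesssim K^{1-2s}$. ∎

**Proof of (a).** For $\hat\lambda_k>0$, the vectors $u_k=\hat\lambda_k^{-1/2}T\hat\phi_k$ are orthonormal in $\mathbb R^n$. Let $\Pi_K$ project onto $u_1,\dots,u_K$. When $\hat\lambda_K>0$, (3) gives
$$\hat b_K-b=-\hat Q_Kb+\sum_{k\le K}\hat\lambda_k^{-1/2}\langle u_k,z\rangle\hat\phi_k . \tag{6}$$
Since $\Pi_K$ depends only on $\mathbf X$,
$$\mathbb E\big[\|\Pi_Kz\|^2\mid\mathbf X\big]\le D^2\|b\|^2+\sigma^2K/n=O_P(K/n).$$
By Lemma 6,
$$\|\hat b_K-b\|^2\le\|\hat Q_Kb\|^2+\|\Pi_Kz\|^2/\hat\lambda_K=O_P(K^{1-2s}+K^{\alpha+1}/n)=O_P(r_n).$$

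**Proof of (b).** Let $K_*$ be the least power of two exceeding $c_*n^{1/(2s+\alpha)}$. If the constant $c_*$ is large enough, Lemma 6 gives, w.h.p.,
$$K_*\in\mathcal D,\qquad \|\hat Q_{K_*}b\|^2\le\sigma^2v_{K_*},\qquad v_{K_*}\lesssim r_n .$$
By Lemma 4, also $D^2\|b\|^2\le\sigma^2K_*/n$ w.h.p.

Given $\mathbf X$, the errors are independent and centered, with bounded fourth moments. So the quadratic form $\|\Pi_K\boldsymbol\varepsilon\|^2$ has conditional mean at most $\sigma^2K$ and conditional variance $O(\|\Pi_K\|_{HS}^2)=O(K)$. Apply Chebyshev's inequality and sum over powers of two. With probability $1-O(1/K_*)$,
$$\|\Pi_K\boldsymbol\varepsilon\|^2\le4\sigma^2K\quad\text{for all }K\in\mathcal D\text{ with }K\ge K_* .$$
Since $v_K$ increases with $K$, on these events (6) gives, for all such $K$,
$$\|\hat b_K-\hat b_{K_*}\|\le\|\hat Q_{K_*}b\|+\hat\lambda_K^{-1/2}\|\Pi_Kz\|\le4\sigma\sqrt{v_K}.$$
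Hence $\hat K\le K_*$. The definition of $\hat K$ then gives $\|\hat b_{\hat K}-\hat b_{K_*}\|^2\le16\sigma^2v_{K_*}\lesssim r_n$. Part (a), applied to $K_*$, finishes the proof.

**Proof of (c) and (d).** Put $K=\lceil\rho^{-1/\alpha}\rceil$. In both cases $a_n\asymp K^{1-2s}$. Let $B=\|\rho(\hat{\mathcal C}+\rho)^{-1}b\|^2$. By (3) and the bound $\|(\hat{\mathcal C}+\rho)^{-1}T^*\|^2\le1/(4\rho)$,
$$\mathbb E\big[\|\tilde b_\rho-b\|^2\mid\mathbf X\big]\le2B+\frac{D^2\|b\|^2}{\rho}+\frac{\sigma^2}n\sum_k\frac{\hat\lambda_k}{(\hat\lambda_k+\rho)^2}. \tag{7}$$
The middle term is $O_P(K^\alpha n^{-1}\log^2n)=o_P(a_n)$.

In case (d), and in case (c) with $s>\alpha/2$, Lemma 5 gives $\|\Delta\|\le\rho$ w.h.p. Then $\|(\hat{\mathcal C}+\rho)^{-1}(\mathcal C+\rho)\|\le2$. Using $s<\alpha+1/2$, we get
$$B\le4\sum_k\frac{\rho^2b_k^2}{(\lambda_k+\rho)^2}\lesssim\rho^2\sum_{k\le K}k^{2\alpha-2s}+K^{1-2s}\lesssim K^{1-2s}.$$
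In case (c) with $s\le\alpha/2$, (4) and (5) give $\hat{\mathcal C}+\rho\succeq(\mathcal C+\rho)/12$ w.h.p. Then
$$B\le\rho\langle(\hat{\mathcal C}+\rho)^{-1}b,b\rangle\le12\sum_k\frac{\rho\, b_k^2}{\lambda_k+\rho}\lesssim K^{1-2s}.$$

It remains to bound the sum in (7). In case (d) it is at most $\rho^{-2}\|T\|_{HS}^2=O_P(K^{2\alpha})$, and $K^{2\alpha}/n\asymp\bar r_n$. In case (c), since $TP_K$ has rank at most $K$,
$$\sum_{k>K}\hat\lambda_k\le\|T-TP_K\|_{HS}^2\le2D^2+2\|S-SP_K\|_{HS}^2=O_P(K^{1-\alpha}).$$
So the sum in (7) is at most $K/\rho+\rho^{-2}\sum_{k>K}\hat\lambda_k=O_P(K^{\alpha+1})$, and $K^{\alpha+1}/n\asymp r_n$. ∎

## 5. Proof of Theorem 2

The constant in the next lemma depends only on the length of the true vector. We therefore need no pointwise control of the estimator.

**Lemma 7.** Let $v\in T_p\mathcal M$ and $w\in T_{p'}\mathcal M$. Let $\Gamma$ be parallel transport from $p'$ to $p$ along a minimizing geodesic, and put $\zeta=d(p,p')+|\Gamma w-v|$. Then
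$$d(\operatorname{Exp}_{p'}w,\operatorname{Exp}_pv)\le\zeta+2|v| . \tag{8}$$
If $\Lambda\ge2$ and the sectional curvatures on $\bar B(p,|v|+1)$ lie in $[-\Lambda^2,\Lambda^2]$, then also
$$d(\operatorname{Exp}_{p'}w,\operatorname{Exp}_pv)\le\zeta\,e^{\Lambda(|v|+1)} . \tag{9}$$

*Proof.* The triangle inequality gives (8), and (8) implies (9) when $\zeta\ge1$.

Suppose $\zeta<1$. Let $p_\theta$, $\theta\in[0,1]$, be the geodesic from $p$ to $p'$. Let $u_\theta$ be the parallel transport of $(1-\theta)v+\theta\,\Gamma w$ to $p_\theta$. The geodesics $x\mapsto\operatorname{Exp}_{p_\theta}(xu_\theta)$, $x\in[0,1]$, have speed at most $|v|+1$ and stay in $\bar B(p,|v|+1)$.

Their variation field in $\theta$ is a Jacobi field $J$. With $\omega=\Lambda(|v|+1)$, it satisfies
$$|J(0)|=d(p,p'),\qquad|J'(0)|=|\Gamma w-v|,\qquad|J''|\le\omega^2|J| .$$
Gronwall's inequality gives $|J(1)|\le|J(0)|\cosh\omega+|J'(0)|\,\omega^{-1}\sinh\omega\le\zeta e^\omega$. Integrating over $\theta$ proves (9). ∎

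Put $\zeta(t)=\delta(t)+|\Gamma\check b(t)-b(t)|$. By Theorem 1 and Lemma 4, $\int\zeta^2=O_P(a_n)$.

Let $\xi=\sum_{k\le m}b_k\lambda_k^{-1}\langle V,\phi_k\rangle$. Then $P_mb=\mathbb E[\xi V]$ and $\mathbb E\xi^2=\sum_{k\le m}b_k^2/\lambda_k$. Since $\sup_t\mathbb E|V(t)|^2\lesssim1$, Cauchy–Schwarz gives
$$\|P_mb\|_\infty\le h_m:=c\Big(\sum_{k\le m}k^{2\gamma-1}\Big)^{1/2}. \tag{10}$$

*Part (i).* If $\gamma<0$, then $h_m$ is bounded, and letting $m\to\infty$ gives $\|b\|_\infty\lesssim1$. If $\mathcal M$ is compact, then $\|b\|_\infty\le\operatorname{diam}\mathcal M$. In both cases the curvature is uniformly bounded on the balls $\bar B(\mu(t),|b(t)|+1)$. So (9) gives $L(\check\beta)\lesssim\int\zeta^2$. In Euclidean space, $L(\check\beta)\le\int\zeta^2$ directly.

*Parts (ii) and (iii).* Take $\Lambda=\max(2,\kappa)$. Use (9) where $|b(t)|\le2h_m$. Elsewhere use (8), noting that there $|b|\le2|b-P_mb|$ by (10). This gives, for every $m$,
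$$L(\check\beta)\lesssim e^{4\Lambda h_m}\int\zeta^2+m^{1-2s}.$$

If $\gamma=0$, take $m=n$. Then $h_m\lesssim\sqrt{\log n}$ and $m^{1-2s}=n^{-\alpha}\le a_n$, which proves (ii).

If $\gamma>0$, then $h_m\lesssim m^\gamma$. Take $m=\lfloor(\eta\log n)^{1/\gamma}\rfloor$ with $\eta>0$ small. The first term is then $O_P(n^{-c})$ for some $c>0$. The second is of order $(\log n)^{-(2s-1)/\gamma}$, which proves (iii). ∎

## 6. Proof of Theorem 3

### 6.1 Designs and tests

Fix $o\in\mathcal M$. In (G1) take $o$ interior to $\mathcal K$, and under (N) take it in the negatively curved submanifold. Choose $r_0\in(0,1]$ so small that the following hold:

- the injectivity radius at $o$ exceeds $4r_0$, and $\bar B(o,r_0)\subset\mathcal K$ in (G1);
- for $x\in\bar B(o,r_0)$, the function $d^2(\cdot,x)$ is smooth with Hessian $\succeq I$ on $\bar B(o,4r_0)$;
- $d(\operatorname{Exp}_ov,\operatorname{Exp}_ow)\ge|v-w|/2$ whenever $|v|,|w|\le r_0$.

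Suppose $(f_k)$ is an orthonormal sequence of continuous functions in $L^2([0,1],T_o\mathcal M)$. Suppose also that $w_k>0$ are nonincreasing weights with
$$\sum_kw_k\|f_k\|_\infty^2\le Z, \tag{11}$$
where $Z$ does not depend on $n$. Let $V$ take each of the values $\pm r_0f_k/\|f_k\|_\infty$ with probability $w_k\|f_k\|_\infty^2/(2Z)$, and let $V=0$ with the remaining probability. Put $X=\operatorname{Exp}_oV$. (Rarely active modes also appear in [3], for estimation of principal components.)

By symmetry, $F(\cdot,t)$ has zero gradient at $o$. So $F(p,t)-F(o,t)\ge d^2(p,o)/2$ on $\bar B(o,4r_0)$. Outside this ball the same bound follows from $F(p,t)-F(o,t)\ge(d(p,o)-r_0)^2-r_0^2$. Thus $\mu\equiv o$, the conditions of the chosen setting hold for large $A$, and
$$\mathcal C=\frac{r_0^2}{Z}\sum_kw_k\,f_k\otimes f_k .$$
When $w_k=k^{-\alpha}$, the eigenvalue conditions of both $\mathcal P$ and $\mathcal P_{\rm gap}$ hold for large $A$.

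Take intercept $a=0$ and $\varepsilon\sim N(0,\sigma^2)$ independent of $X$. The Kullback–Leibler divergence between the sample laws with slopes $b$ and $b'$ is
$$\frac n{2\sigma^2}\langle\mathcal C(b-b'),b-b'\rangle . \tag{12}$$

We use three standard facts (see [13, Chapter 2]).

- *Two points.* If two laws have divergence at most $1/2$, every test errs under one of them with probability at least $1/4$.
- *Fano.* If $N$ laws have pairwise divergences at most $\frac12\log N$, every test errs under one of them with probability at least $\frac12-\log2/\log N$.
- *Packing.* Any set containing at least half of $\{\pm1\}^M$ has a subset of size at least $\frac12e^{M/8}$ with pairwise Hamming distances at least $M/4$. This follows by greedy selection, since a Hamming ball of radius $M/4$ contains at most a fraction $e^{-M/8}$ of the cube.

The square root of each loss satisfies the triangle inequality. So it suffices to find hypotheses that meet one of the two divergence conditions, with $N\to\infty$ in the second, and whose pairwise squared distances are $\gtrsim a_n$. Below, $\eta>0$ is a small constant and $n$ is large.

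### 6.2 Part (i)

Let $(e_i)$ be an orthonormal basis of $T_o\mathcal M$. Let $(f_k)$ list the functions $\sqrt2\sin(\pi jt)e_i$ in order of increasing $j$. Choose the parameters as follows.

- For $\mathcal P\cap\mathcal P_{\rm gap}$, take $M=m=\lceil n^{1/(2s+\alpha)}\rceil$ and $w_k=k^{-\alpha}$.
- For $\mathcal P_{\rm low}$, take $m=\lceil n^{1/(2s+2\alpha-1)}\rceil$ and $M=\lceil m^\alpha\rceil$. Put $w_k=m^{-\alpha}$ for $m<k\le m+M$, and $w_k=k^{-\alpha}$ otherwise.

Condition (11) holds in both cases. For $\omega\in\{\pm1\}^M$ put
$$b^\omega=\theta\sum_{l=1}^M\omega_lf_{m+l},\qquad\text{where } M\theta^2=\eta^2m^{1-2s}.$$

In the first case $\theta=\eta m^{-s}$, so $|b_k^\omega|\le k^{-s}$. In the second case the span of $f_{m+1},\dots,f_{m+M}$ lies in one eigenspace. We may choose its basis so that $b^\omega$ has coefficient $\eta m^{-s}$ on the first $m$ vectors and zero on the rest. Then again $|b_k^\omega|\le k^{-s}$.

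Each $b^\omega$ has Lipschitz constant $O(M^2)$. For uniformly random $\omega$ and fixed $t$, Hoeffding's inequality gives $\mathbb P\{|b^\omega(t)|>r_0/2\}\lesssim\exp(-cm^{2s-1})$. A union bound over a grid of $O(M^2)$ points shows that $\|b^\omega\|_\infty\le r_0$ for at least half of all $\omega$. Take a packing among these, and put $\beta^\omega=\operatorname{Exp}_ob^\omega$, so that $b^\omega=\operatorname{Log}_o\beta^\omega$.

By (12), the divergences are $\lesssim\eta^2nm^{1-2s-\alpha}\le\eta^2M$, so Fano's inequality applies for small $\eta$. Distinct hypotheses satisfy
$$4\int d^2(\beta^\omega,\beta^{\omega'})\ge\|b^\omega-b^{\omega'}\|^2\ge\eta^2m^{1-2s}.$$
The right side has order $r_n$ in the first case and $\bar r_n$ in the second. This proves (i).

In the first case, the expected squared Lipschitz constant of $X$ is $O(\sum_kk^{2-\alpha})$. This is finite for $\alpha>3$, as claimed in Remark 1.

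### 6.3 Amplification near a peak

Assume (N), and let $e_1,e_2$ be orthonormal vectors tangent at $o$ to the submanifold. Put $g(x)=\sinh(x)/x$ and, for $h>0$,
$$G_h(y)=\kappa_0^{-1}\operatorname{arsinh}\Big(\kappa_0\,y\,g\big(\kappa_0\sqrt{h^2+y^2}\big)\Big).$$
Then
$$d\big(\operatorname{Exp}_o(he_1+ye_2),\ \operatorname{Exp}_o(he_1+y'e_2)\big)\ge|G_h(y)-G_h(y')| . \tag{13}$$

To see this, note that the submanifold is convex and $\mathrm{CAT}(-\kappa_0^2)$. By hinge comparison [2, Chapter II.1], the left side is at least the corresponding distance in the plane of curvature $-\kappa_0^2$. In that plane, the sine rule shows that $G_h(y)$ is the signed distance from $\operatorname{Exp}_o(he_1+ye_2)$ to the geodesic tangent to $e_1$. Signed distance is 1-Lipschitz, which gives (13).

We now build an admissible slope with a high peak. From here on $w_k=k^{-\alpha}$. Let $\mathcal J$ be a set of $J$ positive integers, and put $\ell_j=J2^{-\alpha j}$. Suppose that
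$$\sum_{j\in\mathcal J}2^j\ell_j\le1/4 . \tag{14}$$

Fix a continuous function $\psi$ on $[0,\infty)$ that equals a constant $c_\psi>0$ on $[0,\frac12]$, vanishes on $[1,\infty)$, and satisfies $\int\psi=0$ and $\int\psi^2=1$. Put
$$\chi_{j,1}(t)=\ell_j^{-1/2}\psi(t/\ell_j),\qquad j\in\mathcal J .$$
These functions are supported in $[0,\frac14]$. They are orthonormal: for $j'>j$ we have $\ell_{j'}\le\ell_j/2$, so $\chi_{j,1}$ is constant on the support of $\chi_{j',1}$, which has integral zero.

By (14), we can choose non-overlapping intervals of length $\ell_j$ in $[\frac14,\frac12]$, one for each $j\in\mathcal J$ and $2\le i\le2^j$. On each, place a continuous bump $\chi_{j,i}$ of unit norm with $\|\chi_{j,i}\|_\infty^2\lesssim1/\ell_j$. The whole family $(\chi_{j,i})$ is orthonormal.

Let $(H^{(j)}_{li})$ be the Sylvester–Hadamard matrix of order $2^j$. Its entries are $\pm1$, its rows are orthogonal, its first column consists of ones, and every other column sums to zero. Define
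$$f_{2^j+l}=2^{-j/2}\sum_{i=1}^{2^j}H^{(j)}_{li}\chi_{j,i}\,e_1,\qquad j\in\mathcal J,\quad 1\le l\le2^j .$$
These functions are orthonormal. For fixed $j$ the supports of the $\chi_{j,i}$ do not overlap, so $\|f_{2^j+l}\|_\infty^2\lesssim2^{(\alpha-1)j}/J$. Each block therefore contributes $O(1/J)$ to (11), and all blocks together contribute $O(1)$.

Some further indices will be assigned functions in direction $e_2$ below. For every remaining index put $f_k(t)=2\sin(2\pi kt)\mathbf 1_{[1/2,1]}(t)\,e_1$. This preserves orthonormality and contributes $O(1)$ to (11).

Define
$$b^0=\sum_{j\in\mathcal J}2^{-(j+1)s}\sum_{l=1}^{2^j}f_{2^j+l}=2^{-s}\sum_{j\in\mathcal J}2^{j(1/2-s)}\chi_{j,1}\,e_1 .$$
Its coefficients satisfy $|b_k^0|\le k^{-s}$. On the interval $E=[0,\ell_{\max\mathcal J}/2]$ it is constant:
$$b^0=he_1\ \text{ on }E,\qquad h=c_\psi2^{-s}J^{-1/2}\sum_{j\in\mathcal J}2^{\gamma j}. \tag{15}$$
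Under (G3) the map $\operatorname{Exp}_o$ is a diffeomorphism, so every field at $o$ is the logarithm of a curve.

### 6.4 Part (iii)

Let $\gamma>0$. Take $\mathcal J=\{j\}$, where $j$ is the least positive integer for which (15) gives $\kappa_0h\ge\log n$. Then $2^{\gamma j}\asymp\log n$, and (14) holds for large $n$.

Put $f_1\equiv e_2$, and consider the two slopes
$$b^\pm=b^0\pm\theta f_1,\qquad\theta=\eta n^{-1/2}.$$
Both give laws in $\mathcal P\cap\mathcal P_{\rm gap}$. By (12), their divergence is at most $1/2$ for small $\eta$.

Let $\beta^\pm=\operatorname{Exp}_ob^\pm$. For $t\in E$, (13) gives
$$d(\beta^+(t),\beta^-(t))\ge2\kappa_0^{-1}\operatorname{arsinh}\big(\kappa_0\theta\,g(\log n)\big)\gtrsim\log n,$$
because $\theta\,g(\log n)\asymp\sqrt n/\log n$. Since $|E|=2^{-\alpha j}/2$,
$$\int d^2(\beta^+,\beta^-)\gtrsim2^{-\alpha j}\,2^{2\gamma j}=2^{-(2s-1)j}\asymp(\log n)^{-(2s-1)/\gamma}.$$
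The two-point bound proves (iii).

### 6.5 Part (ii)

Let $\gamma=0$ and $m=\lceil n^{1/(2s+\alpha)}\rceil$. Take $\mathcal J=\{J+1,\dots,2J\}$ with $J=\lfloor\eta'\log n\rfloor$. Choose the constant $\eta'>0$ so small that, for large $n$,
$$2^{2J+1}\le m,\qquad|E|\ge m^{-(\alpha-1)/2}.$$
Condition (14) holds for large $n$. By (15), $h=c_\psi2^{-s}\sqrt J\asymp\sqrt{\log n}$.

For $1\le l\le m$ put
$$f_{m+l}(t)=\sqrt{2/|E|}\,\sin(\pi lt/|E|)\,\mathbf 1_E(t)\,e_2 .$$
These functions contribute at most $2m^{1-\alpha}/|E|\le2$ to (11). For $\omega$ in a packing of $\{\pm1\}^m$, define
$$b^\omega=b^0+\eta m^{-s}\sum_{l=1}^m\omega_lf_{m+l},\qquad\beta^\omega=\operatorname{Exp}_ob^\omega .$$
These slopes give laws in $\mathcal P\cap\mathcal P_{\rm gap}$. By (12) the divergences are $O(\eta^2m)$, so Fano's inequality applies.

On $E$ we have $b^\omega=he_1+y_\omega e_2$. Since $1-s=(1-\alpha)/2$,
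$$|y_\omega|\le\eta\,m^{1-s}\sqrt{2/|E|}\le y_*:=\sqrt2\,\eta\,m^{-(\alpha-1)/4}.$$
Now $y_*$ decays polynomially in $n$, while $g(\kappa_0(h+1))=e^{O(\sqrt{\log n})}$. So for $|y|\le y_*$, the argument of $\operatorname{arsinh}$ in $G_h(y)$ lies in $[-1,1]$.

Because $g$ is increasing on $(0,\infty)$, that argument has derivative in $y$ at least $\kappa_0g(\kappa_0h)$. Hence $G_h'\ge g(\kappa_0h)/\sqrt2$ on $[-y_*,y_*]$. The differences $b^\omega-b^{\omega'}$ are supported in $E$, so for $\omega\ne\omega'$ inequality (13) gives
$$\int d^2(\beta^\omega,\beta^{\omega'})\ge\tfrac12g(\kappa_0h)^2\,\|b^\omega-b^{\omega'}\|^2\ge\tfrac12g(\kappa_0h)^2\eta^2m^{1-2s}\gtrsim r_ne^{c'\sqrt{\log n}}$$
for some $c'>0$. This proves (ii) and completes the proof of Theorem 3. ∎
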